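\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Exact stability windows for superflows of Rabi-coupled Bose-Einstein condensates in optical lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove bounds on the critical quasimomenta of Rabi-coupled Bose-Einstein condensates in optical lattices. In a spin-independent lattice of any depth, a sufficiently large Rabi coupling keeps the inner half of the Brillouin zone dynamically stable for any repulsive interactions. In a strongly coupled $N$-component Zeeman lattice this range is $N$ times wider, and at weak miscible interactions the separation between Landau and dynamical instabilities tends to $N/4$ lattice wave numbers. No lattice depth or Rabi coupling gives a larger limit.
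\end{abstract}

\maketitle

\section{Introduction}

A Bose-Einstein condensate (BEC) moving through an optical lattice can lose its superfluidity in two ways~\cite{Morsch,Wu,Machholm}. Beyond a quasimomentum $k_c^L$ it has excitations of negative energy, which is the Landau instability. Beyond $k_c^D$ it has exponentially growing excitations, which is the dynamical instability. Both have been observed~\cite{Fallani,Sarlo}. For one component, Wu and Niu inferred from two limiting cases and numerical diagrams that $k_c^D\ge1/4$, with the zone edge at $1/2$~\cite{Wu}. Analytical treatments exist for tight-binding and Kronig-Penney models~\cite{Smerzi,Danshita}, and rigorous criteria exist for states without current~\cite{Bronski,Rapti}. We know of no proof of this bound for general depths and interactions.

Mixtures have additional spin instabilities~\cite{Jin,Hooley,Ruostekoski,Barontini}, which a Rabi coupling can suppress~\cite{Abad}. He and Zhang~\cite{He} computed the stability diagrams of a Rabi-coupled two-component BEC in three lattices, each at one depth and two sets of interactions. They found that the coupling stabilizes immiscible superfluids. In the Zeeman lattice, where a half-period symmetry~\cite{Wilkens,Larson} doubles the Brillouin zone, they obtained $k_c^L\approx0.3$ and $k_c^D\approx0.5$. It remained open how general these effects are and how large the separation can become.

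In this paper we address both questions analytically. For the spin-independent lattice we prove $k_c^D\ge1/4$ at any depth and any repulsion, under an explicit condition on the Rabi coupling. The bound of Wu and Niu is a special case. For a strongly coupled Zeeman lattice with $N$ components and mean interaction $\bar g$ we prove
\begin{equation}
k_c^D\ge \frac N4,\qquad k_c^D-k_c^L\ge\frac N4-C\sqrt{\bar g}.
\label{main}
\end{equation}
The separation is therefore unbounded as $N$ grows at a fixed lattice wavelength. We also show that $N/4$ is optimal at weak miscible interactions. For the two-component lattice of Ref.~\cite{He} the limit is exactly $1/2$, about twice the separation found there at $\bar g=0.1$.

Section~\ref{model} sets up the model and reduces dynamical stability to an inequality for a linear band. The spin-independent lattice, the Zeeman lattice and the matter grating are treated in Secs.~\ref{independent}, \ref{zeeman} and \ref{grating}. Section~\ref{conclusion} concludes.

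\section{Model}
\label{model}

We consider the one-dimensional Gross-Pitaevskii equation $i\partial_t\Psi=H\Psi$ for $N\ge2$ components, with
\begin{align}
H&=-\tfrac12\partial_x^2+\Omega(1-\mathbf e\mathbf e^\dagger)+\mathrm{diag}\Big[V_j+\sum_l g_{jl}n_l\Big],\notag\\
V_j&=-v_0\cos x-v\cos(x+2\pi j/N).
\label{GP}
\end{align}
Here $\mathbf e=(1,\dots,1)^T/\sqrt N$, $n_j=|\Psi_j|^2$ and $n=\sum_jn_j$. The Rabi coupling $\Omega>0$ connects all pairs of components equally. The depths $v_0,v\ge0$ are not both zero. The interactions are $g_{jj}=g>0$ and $g_{jl}=g_{12}\ge0$ for $j\ne l$, and we put
\[
\gamma=g_{12}/g,\qquad \bar g=[g+(N-1)g_{12}]/N.
\]
Momenta are in units of twice the laser wave number, and energies are in units of eight recoil energies. Brackets $\langle\cdot\rangle$ denote averages over $0\le x\le2\pi$. We write $\|u\|^2=\langle|u|^2\rangle$ and normalize $\langle n\rangle=1$.

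For $N=2$ this is the model of Ref.~\cite{He}, with lattices $v_{1,2}\cos x$ and coupling $\Omega\sigma_x/2$. To see this, reverse the sign of $\Psi_2$, shift the energy and, if necessary, translate by $\pi$ and relabel the components. Then $v_0=|v_1+v_2|/2$ and $v=|v_1-v_2|/2$.

If $v_0=0$, the model has the symmetry $(T\Psi)_j(x)=\Psi_{j-1}(x+2\pi/N)$, with indices modulo $N$, and we set $G=N$. If $v_0>0$, we let $T$ be translation by $2\pi$ and set $G=1$. With $a=2\pi/G$, let $\mathcal H_p$ be the space on which $T=e^{ipa}$. It depends on $p$ modulo $G$ and has the basis
\begin{equation}
|m,s\rangle_j=\frac{e^{i(p+m)x+2\pi isj/N}}{\sqrt N},\quad m\equiv s\ (\mathrm{mod}\ G),
\label{basis}
\end{equation}
where $m\in\mathbb Z$ and $s\in\mathbb Z_N$. A Bloch state with quasimomentum $|k|<G/2$ means a normalized minimizer of the Gross-Pitaevskii energy in $\mathcal H_k$. It satisfies $H\Psi=\mu\Psi$. From now on $H$ is the real linear operator built from its densities. By complex conjugation we may take $k\ge0$.

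We perturb the state as $e^{-i\mu t}(\Psi+ue^{-i\omega t}+we^{i\omega^*t})$, with $u\in\mathcal H_{k+q}$ and $w\in\mathcal H_{k-q}$. As $q$ varies, this includes all perturbations that break $T$. With $\delta n_j=\Psi_j^*u_j+\Psi_jw_j^*$, the Bogoliubov-de Gennes (BdG) equations are
\begin{align}
\omega u_j&=[(H-\mu)u]_j+\Psi_j\sum_lg_{jl}\delta n_l,\notag\\
-\omega w_j^*&=[(H-\mu)w^*]_j+\Psi_j^*\sum_lg_{jl}\delta n_l.
\label{BdG}
\end{align}
The second variation of the energy is
\begin{equation}
Q=h[u]+h[w]+\big\langle\bar g|\delta n|^2+(g-g_{12})|\delta s|^2\big\rangle,
\label{Q}
\end{equation}
where $h[u]=\langle u^\dagger(H-\mu)u\rangle$, $\delta n=\sum_j\delta n_j$ and $\delta s_j=\delta n_j-\delta n/N$.

The state is Landau unstable if $Q$ takes a negative value. It is dynamically unstable if some $\omega$ is nonreal. We define $k_c^L$ and $k_c^D$ as the largest $K$ such that no Bloch state with $|k|<K$ has the respective instability.

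Equation~(\ref{BdG}) gives $\omega(\|u\|^2-\|w\|^2)=Q$. As is well known~\cite{Wu}, a growing mode can therefore be normalized so that
\begin{equation}
\|u\|=\|w\|=1,\qquad Q=0.
\label{null}
\end{equation}
The BdG eigenvalues are isolated and continuous in $q$, so it is enough to exclude Eq.~(\ref{null}) for a dense set of $q$. For this purpose we introduce
\begin{equation}
\hat H=H-\kappa(n-\Psi\Psi^\dagger),\qquad\kappa=2\bar g\max(\gamma-1,0).
\end{equation}
It satisfies $\hat H\Psi=\mu\Psi$ and equals $H$ for miscible interactions, $\gamma\le1$. For any band $\varepsilon(p)$ we write
\begin{equation}
D(k,q)=\varepsilon(k+q)+\varepsilon(k-q)-2\varepsilon(k).
\end{equation}
For the noninteracting band, $D=0$ is the two-atom resonance condition of Ref.~\cite{Wu}. The band of $\hat H$ turns it into a criterion valid at any interaction strength.

\begin{lemma}
\label{comparison}
Let $\varepsilon(p)$ be the lowest eigenvalue of $\hat H$ in $\mathcal H_p$. If $\mu=\varepsilon(k)$ and $D(k,q)>0$, there is no growing mode at $q$.
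\end{lemma}

\begin{proof}
For $\gamma\le1$ the last term of Eq.~(\ref{Q}) is nonnegative. Suppose $d=g_{12}-g>0$. Where $n=0$ all $\delta n_j$ vanish. Elsewhere, let $u_\perp,w_\perp$ be the parts of $u(x),w(x)$ orthogonal to $\Psi(x)$. Then $\delta s=\nu\,\delta n+\rho$, with
\[
\nu_j=n_j/n-1/N,\qquad\rho_j=\Psi_j^*u_{\perp j}+\Psi_jw_{\perp j}^*.
\]
Since $\bar g-d|\nu|^2\ge\bar g-d(1-1/N)=g$, minimizing over $|\delta n|$ gives
\[
\bar g|\delta n|^2-d|\delta s|^2\ge-\frac{d\bar g}{g}|\rho|^2\ge-\kappa n(|u_\perp|^2+|w_\perp|^2).
\]
Now $n|u_\perp|^2=u^\dagger(n-\Psi\Psi^\dagger)u$. In both cases, therefore,
\[
Q\ge\langle u^\dagger(\hat H-\mu)u\rangle+\langle w^\dagger(\hat H-\mu)w\rangle.
\]
For normalized $u,w$ the right side is at least $D(k,q)$, which excludes Eq.~(\ref{null}).
\end{proof}

For the Landau instability we use the standard single-mode trial functions $u=\alpha_+e^{iqx}\Psi$ and $w=\alpha_-^*e^{-iqx}\Psi$. Let $J=\langle\mathrm{Im}\,\Psi^\dagger\Psi'\rangle$ and $U=\langle\sum g_{jl}n_jn_l\rangle$. Then
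\[
Q=\sum_\pm(q^2/2\pm qJ)|\alpha_\pm|^2+U|\alpha_++\alpha_-|^2.
\]
Its determinant is $q^2(q^2/4+U-J^2)$. The state is thus Landau unstable whenever
\begin{equation}
J^2>U.
\label{Landau}
\end{equation}

\section{Spin-independent lattice with $v_1=v_2$}
\label{independent}

Without the Rabi coupling, balanced Bloch states in this lattice are unstable for $\gamma>1$~\cite{Jin,Ruostekoski}. In Ref.~\cite{He}, $k_c^D$ was seen to jump from zero to about $0.25$ as $\Omega$ increases. Our explanation rests on two properties of scalar periodic problems.

\begin{lemma}
\label{Hill}
Let $W$ and $W_0$ be real, continuous and $a$-periodic, and let $G=2\pi/a$.

(a) The lowest band of $-\frac12\partial_x^2+W$ has $\varepsilon''(k)>0$ for $0\le k\le G/4$. For these $k$ and $0<q\le G/2$ it has $D(k,q)>0$, except at $(k,q)=(G/4,G/2)$.

(b) Let $\bar g\ge0$ and $|k|<G/2$. Let $\phi$ minimize $\langle\frac12|\phi'|^2+W_0|\phi|^2+\frac12\bar g|\phi|^4\rangle$ subject to $\|\phi\|=1$ and $\phi(x+a)=e^{ika}\phi(x)$. Then $\phi$ has no zeros, its phase advances by $ka$ per period, and it lies in the lowest band of $W=W_0+\bar g|\phi|^2$.
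\end{lemma}

\begin{proof}
(a) Let $\Delta(E)$ be half the trace of the transfer matrix over one period. We use the following facts about Hill's equation~\cite{Magnus}. The function $\Delta$ is entire of order $1/2$ and decreases from $1$ to $-1$ across the lowest band. The zeros of $\Delta-\cos pa$, with multiplicity, are the Bloch energies $E_0\le E_1\le\cdots$ at $p$. The lowest is simple for $|p|<G/2$.

Hadamard's factorization of $\Delta-\cos pa$ now gives
\[
\frac{\Delta''(E_0)}{\Delta'(E_0)}=-2\sum_{r\ge1}\frac1{E_r-E_0}<0.
\]
Hence $\varepsilon(p)=f(\cos pa)$, where $f=\Delta^{-1}$ has $f'<0$ and $f''>0$ on $(-1,1]$. For $\cos ka\ge0$ this yields
\begin{equation}
\tfrac12D(k,q)\ge f(\cos ka\cos qa)-f(\cos ka)\ge0.
\end{equation}
The second inequality is strict for $k<G/4$. The first is strict for $k=G/4$ and $q<G/2$. Also $\varepsilon''=a^2(f''\sin^2ka-f'\cos ka)>0$.

(b) The minimizer solves a real linear equation with potential $W$ and eigenvalue $\mu$. If it has a zero, it is a constant multiple of a real function, which forces $k=0$. Then $|\phi|$ is also a minimizer, and hence a nontrivial solution with a double zero. This is impossible.

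The phase advance $\Theta$ equals $ka$ modulo $2\pi$. If $\Theta\ne ka$, multiplying the phase by $ka/\Theta$ lowers the energy. So $\Theta=ka$.

The current $J$ is constant. In the variable $y=\int dx/|\phi|^2$, one period has a length $L$ with $JL=ka$. For periodic $F$, the form of $-\frac12\partial_x^2+W-\mu$ on $F\phi$, integrated over one period, is
\[
\int_0^L\Big[\tfrac12|F_y|^2+J\,\mathrm{Im}(F^*F_y)\Big]dy.
\]
The Fourier mode $e^{2\pi imy/L}$ has weight $2\pi m(\pi m+ka)/L^2\ge0$. Hence $\mu=\varepsilon(k)$.
\end{proof}

In this section $N=2$. We follow the balanced branch $\Psi=\phi\,\mathbf e$, where $\phi$ is the minimizer of Lemma~\ref{Hill}(b) and $W_0$ is the lattice potential.

\begin{theorem}
\label{quarter}
For any continuous $2\pi$-periodic spin-independent lattice, the balanced state with $|k|\le1/4$ is dynamically stable if
\begin{equation}
\Omega\ge(g_{12}-g)\max_xn(x).
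\label{Rabi}
\end{equation}
For $\gamma>1$, the state at $k=0$ is dynamically unstable exactly when $\Omega<\Omega_c$, where
\[
\Omega_c=-\inf\mathrm{spec}\,[\mathcal L-(g_{12}-g)n]
\]
and $\mathcal L=-\frac12\partial_x^2+W_0+\bar gn-\mu$. Moreover,
\begin{equation}
\langle n^2\rangle\le\frac{\Omega_c}{g_{12}-g}\le\max_xn(x).
\label{bracket}
\end{equation}
\end{theorem}

\begin{proof}
Let $u_s,w_s$ be the components along $(1,-1)^T/\sqrt2$. Then
\[
|\delta s|^2=\tfrac12|\phi^*u_s+\phi w_s^*|^2\le n(|u_s|^2+|w_s|^2).
\]
Under Eq.~(\ref{Rabi}), the Rabi energy $\Omega(\|u_s\|^2+\|w_s\|^2)$ compensates the spin term in Eq.~(\ref{Q}). So $Q\ge\langle u^\dagger\mathcal Lu\rangle+\langle w^\dagger\mathcal Lw\rangle$. By Lemma~\ref{Hill}, this is positive for normalized $u,w$ and $0<|q|<1/2$, which proves stability.

At $k=0$ we can take $\phi>0$, so $\mathcal L\ge0$. The density channel decouples and is stable. In the spin channel, $f_\pm=u_s\pm w_s^*$ obey
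\[
\omega f_+=(\mathcal L+\Omega)f_-,\quad\omega f_-=[\mathcal L+\Omega-(g_{12}-g)n]f_+.
\]
Since $\mathcal L+\Omega>0$, all $\omega^2$ are real. One is negative exactly when the second operator has negative spectrum. The trial function $\phi$ and the inequality $\mathcal L\ge0$ give Eq.~(\ref{bracket}).
\end{proof}

Thus $k_c^D=0$ below $\Omega_c$, and $k_c^D\ge1/4$ once Eq.~(\ref{Rabi}) holds throughout $|k|\le1/4$. For $\gamma\le1$ that condition is automatic. For uniform density, Eq.~(\ref{bracket}) reduces to the known miscibility threshold~\cite{Abad}. The density channel is the BdG problem of a single component, so the theorem also proves the bound of Ref.~\cite{Wu}.

\section{Zeeman lattice with $v_1=-v_2$}
\label{zeeman}

The uncoupled Zeeman lattice was studied in Ref.~\cite{Hooley}, and the coupled one in Ref.~\cite{He}. Its $N$-component version is Eq.~(\ref{GP}) with $v_0=0$, for which $G=N$. An $N$-fold enlarged zone has been proposed, and realized for $N=3$, with a different Raman scheme~\cite{Anderson}. We allow $v_0>0$ in the next two theorems so that they also apply in Sec.~\ref{grating}.

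\begin{theorem}
\label{strong}
For every $N\ge2$ and $M>0$ there are constants $\Omega_0$ and $C$ with the following property. Suppose that
\[
\Omega\ge\Omega_0,\qquad v^2\le M\Omega,\qquad v_0,\,g,\,\gamma\le M.
\]
Then every Bloch state with $|k|\le G/4$ is dynamically stable. Those with $C\sqrt{\bar g}<|k|\le G/4$ are Landau unstable.
\end{theorem}

This gives Eq.~(\ref{main}) at finite $\Omega$, uniformly as $g\to0$, and it includes immiscible interactions. For $N=2$ the dressed atoms feel a lattice of depth $v^2/\Omega$, which may be arbitrarily large.

\begin{proof}
Suppose there are growing modes along a sequence with $\Omega\to\infty$, $0\le k\le G/4$ and $0<|q|\le G/2$. Pass to a subsequence on which $G$ is fixed, $k,q,v_0,g,\gamma$ converge, and $v^2/\Omega\to\beta$.

\emph{Limit of the states.} Let $B=-v\,\mathrm{diag}[\cos(x+2\pi j/N)]$. Then $\mathbf e^\dagger B\mathbf e=0$ and $|B\mathbf e|^2=v^2\chi$, where $\chi=\cos^2x$ for $N=2$ and $\chi=1/2$ otherwise. Any spinor $\Phi=\phi\,\mathbf e+\zeta$ with $\zeta\perp\mathbf e$ satisfies
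\begin{align}
&\Phi^\dagger[\Omega(1-\mathbf e\mathbf e^\dagger)+B]\Phi\notag\\
&\quad\ge(\Omega-v)|\zeta|^2-2v\sqrt\chi\,|\phi||\zeta|\ge-\frac{v^2\chi|\phi|^2}{\Omega-v}.
\label{square}
\end{align}
The choice $\zeta=-\phi B\mathbf e/\Omega$ attains the limiting value $-\beta\chi|\phi|^2$, at vanishing cost in kinetic energy.

The Bloch states therefore have bounded kinetic energy, and $\|\zeta\|\to0$. A subsequence converges uniformly to $\phi\,\mathbf e$. By lower semicontinuity and the trial states just given, $\phi$ is a minimizer as in Lemma~\ref{Hill}(b), with $W_0=-v_0\cos x-\beta\chi$. The energies and chemical potentials converge as well.

\emph{Limit of the bands.} Remove the factor $e^{ipx}$ and let $K_p=-\frac12(\partial_x+ip)^2$. With respect to $\mathbf e$ and its complement, both $H$ and $\hat H$ have the form
\[
\begin{pmatrix}K_p+Y&\sqrt\Omega\,Z^\dagger\\ \sqrt\Omega\,Z&\Omega+K_p+O(\sqrt\Omega)\end{pmatrix}.
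\]
The functions $Y$ and $Z$ converge uniformly, and $Y-Z^\dagger Z\to W=W_0+\bar g|\phi|^2$. At spectral parameter $z$ the Schur complement is $K_p+Y-z-Z^\dagger RZ$, where
\[
R=\Omega[\Omega+K_p+O(\sqrt\Omega)-z]^{-1}
\]
is uniformly bounded and tends strongly to $1$. Since $K_p$ has compact resolvent, the full resolvent converges in norm to $(K_p+W-z)^{-1}\oplus0$. The convergence is locally uniform in complex $p$.

The lowest bands of $H$ and $\hat H$ thus converge uniformly to the lowest band of $W$. That eigenvalue is simple for $|p|<G/2$. By analyticity the derivatives also converge on compact parts of this interval~\cite{Kato}. Lemma~\ref{Hill}(b) then shows that $\mu$ is eventually the lowest eigenvalue of both operators in $\mathcal H_k$.

\emph{Generic case.} If $q\to0$, then $D>0$ eventually for $\hat H$, because the limiting band has $\varepsilon''>0$. For any other limit except $(k,|q|)\to(G/4,G/2)$, the limit of $D$ is positive. Both cases contradict Lemma~\ref{comparison}.

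\emph{Remaining case.} Here we use the band of $H$, which is even and $G$-periodic. Put $k'=G/2-k\ge k$ and $q'=G/2-|q|$. The band is eventually convex and increasing near $G/4$, so
\begin{align*}
\varepsilon(k+q)+\varepsilon(k-q)&=\varepsilon(k'+q')+\varepsilon(k'-q')\\
&\ge2\varepsilon(k')\ge2\varepsilon(k).
\end{align*}
Hence $D\ge0$. Equations~(\ref{Q}) and (\ref{null}) give
\begin{equation}
D+X_u+X_w+\bar g\langle|\delta n|^2\rangle=(g_{12}-g)\langle|\delta s|^2\rangle,
\label{corner}
\end{equation}
where $X_u,X_w\ge0$ are the amounts by which $h[u],h[w]$ exceed their minima.

By Eq.~(\ref{square}), $u$ and $w$ have bounded kinetic energy, and their parts orthogonal to $\mathbf e$ tend to zero. So $\delta s\to0$. Since $|g_{12}-g|\le N\bar g$, every term on the left of Eq.~(\ref{corner}) is $o(\bar g)$.

Both $k\pm q$ tend to $-G/4$ modulo $G$. As $X_u,X_w\to0$, a subsequence has $u\to\alpha_1\phi^*\mathbf e$ and $w\to\alpha_2\phi^*\mathbf e$, with $|\alpha_{1,2}|=1$. Then $\delta n\to0$ requires $\alpha_1\phi^{*2}+\alpha_2^*\phi^2\equiv0$. This is impossible, because the phase of $\phi$ advances by $\pi/2$ per period. Dynamical stability follows.

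\emph{Landau instability.} The two limits above hold along a subsequence of any admissible sequence with $\Omega\to\infty$. Hence, for large $\Omega$, the band of $H$ has $\varepsilon''\ge c_1>0$ on $[0,G/4]$, and $U\le c_2\bar g$. The constants depend only on $N$ and $M$. The Hellmann-Feynman theorem gives $J=\varepsilon'(k)\ge c_1k$. Equation~(\ref{Landau}) completes the proof, with $C=\sqrt{c_2}/c_1$.
\end{proof}

At fixed depth we obtain an explicit window for finite interactions.

\begin{corollary}
Fix $v,g,\gamma$ and let $v_0=0$. For sufficiently large $\Omega$, a Bloch state with fixed $k$ is Landau unstable and dynamically stable if
\begin{equation}
\sqrt{\bar g}<|k|<\min\Big\{\frac N2,\sqrt{\bar g+\frac{N^2}{16}}\Big\}.
\label{window}
\end{equation}
\end{corollary}

\begin{proof}
The limits of the states and bands required only $|k|<G/2$. Now $\beta=0$ and $\phi=e^{ikx}$. So $J\to k$ and $U\to\bar g$, which gives the Landau instability.

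Growing modes with $q\to0$ are excluded as before. If $q$ has a nonzero limit, Eq.~(\ref{square}) and lower semicontinuity give normalized $u,w$ with $Q\le0$ for the uniform scalar gas. In its Bogoliubov amplitudes,
\[
Q=\sum_{m,\pm}[E_B(q_m)\pm kq_m]\,|\alpha_{m\pm}|^2,
\]
where $q_m=q+mN$ and $E_B(q)=|q|\sqrt{\bar g+q^2/4}$. Equal norms mean $\sum_m|\alpha_{m+}|^2=\sum_m|\alpha_{m-}|^2>0$.

It follows that $Q>0$ if $E_B(q_m)+E_B(q_{m+r})>krN$ for all $m,r$. This is clear for $r\le0$. For $r\ge1$, since $E_B$ is even and convex, the left side is at least $2E_B(rN/2)=rN\sqrt{\bar g+r^2N^2/16}>krN$. We have reached a contradiction.
\end{proof}

The last square root in Eq.~(\ref{window}) is the weak-lattice resonance of Ref.~\cite{Wu} for reciprocal vector $N$. For $N=2$ and $\bar g=0.1$ the window is approximately $0.316<|k|<0.592$. This agrees with Ref.~\cite{He}, where $k_c^L\approx0.3$ and growing modes are absent at $k=0.5$ but present at $k=0.6$.

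We next treat weak interactions at arbitrary depth and Rabi coupling. Let $\varepsilon_0$ and $D_0$ refer to the lowest band without interactions.

\begin{theorem}
\label{weak}
Fix the lattice, $\Omega$ and $\gamma$, and let $g\to0$. Then $k_c^L\to0$, and the following hold.

(a) If $\varepsilon_0''(k)>0$ and $D_0(k,q)>0$ for all $0\le k\le K$ and $0<q\le G/2$, then eventually $k_c^D\ge K$.

(b) If $\gamma\le1$ and $D_0(k,q)<0$ for some $q$, the Bloch state at $k$ is eventually dynamically unstable.

(c) If $\gamma\le1$, then $\limsup k_c^D\le G/4$.
\end{theorem}

\begin{proof}
In the basis~(\ref{basis}) the nonzero off-diagonal elements of the linear Hamiltonian are $-v_0/2$ and $-v/2$. They connect all basis states if $v>0$. If $v=0$, the lowest state lies in the connected block $s=0$. By the Perron-Frobenius theorem~\cite{Reed}, $\varepsilon_0(p)$ is simple for every $p$, and hence analytic. Its normalized eigenvector $\psi_p$ has nonnegative coefficients, and that of $|0,0\rangle$ is positive.

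In position space the off-diagonal elements are $-\Omega/N$. The ground state on a ring of length $4\pi$ is therefore unique, positive and $T$-invariant. This gives $\varepsilon_0(G/2)>\varepsilon_0(0)$.

The minimizers have bounded kinetic energy, so $H$ and $\hat H$ differ from the linear Hamiltonian by $O(g)$ in norm. Also $\mu=\varepsilon_0(k)+O(g)$. Thus $\Psi=\psi_k+O(g)$, up to a phase, is the lowest eigenvector of both operators, and their bands converge to $\varepsilon_0$ in $C^2$. Lemma~\ref{comparison} proves (a). Since $\varepsilon_0'\ne0$ at arbitrarily small $k$, Eq.~(\ref{Landau}) gives $k_c^L\to0$.

For (b), let $q_0=\inf\{q>0:D_0(k,q)<0\}$, so that $D_0(k,q_0)=0$. At $g=0$ and $q=q_0$, the lowest BdG frequency of positive norm equals the highest one of negative norm. This double eigenvalue is isolated.

For nearby $q$ and small $g$, project the vectors $(\psi_{k+q},0)$ and $(0,\psi_{k-q}^*)$ onto the corresponding invariant plane. Orthonormalize them for the form $\|u\|^2-\|w\|^2$. The two frequencies solve $(Q_{11}-\omega)(Q_{22}+\omega)=|Q_{12}|^2$. They are nonreal if
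\begin{equation}
|Q_{11}+Q_{22}|<2|Q_{12}|.
\label{collision}
\end{equation}
First-order perturbation theory gives $Q_{11}+Q_{22}=D_0+O(g)$ and
\[
Q_{12}=\sum_{jl}g_{jl}\langle\psi_{k,j}\psi_{k+q,j}^*\psi_{k,l}\psi_{k-q,l}^*\rangle+O(g^2).
\]
Write $g_{jl}=g_{12}+(g-g_{12})\delta_{jl}$ and expand in the basis~(\ref{basis}). For $\gamma\le1$ every term is nonnegative, and the one with four factors $|0,0\rangle$ is positive. So $Q_{12}\ne0$ in a fixed neighborhood of $q_0$ for small $g>0$.

In this neighborhood $Q_{11}+Q_{22}$ changes sign. It is negative at a point to the right of $q_0$. If $q_0>0$, it is positive at a point to the left, because the zeros of $D_0$ are isolated. If $q_0=0$, it equals $2U+O(g^2)>0$ at $q=0$. Equation~(\ref{collision}) holds where it vanishes.

For (c), note that $D_0(k,G/2)=2[\varepsilon_0(G/2-k)-\varepsilon_0(k)]$ is analytic, odd about $k=G/4$ and nonzero at $k=0$. It is therefore negative at points arbitrarily close to $G/4$, and (b) applies.
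\end{proof}

\begin{corollary}
\label{optimal}
For a Zeeman lattice satisfying the hypotheses of Theorem~\ref{strong}, with $\gamma\le1$,
\begin{equation}
\lim_{g\to0}(k_c^D-k_c^L)=N/4.
\label{limit}
\end{equation}
No choice of $v$ and $\Omega$ gives a larger value. For $N=2$, Eq.~(\ref{limit}) also holds whenever $0<v\le1/2$ and $\Omega\ge1$. For $\gamma>1$ the lower limit is at least $N/4$ in the same regimes.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{strong} and \ref{weak}. For the explicit range, the Appendix verifies the hypothesis of Theorem~\ref{weak}(a) for every $K<1/2$.
\end{proof}

The explicit range contains the lattice $v=0.5$, $\Omega=1$ of Ref.~\cite{He}.

Theorem~\ref{weak} also gives the full dependence on $\Omega$ for shallow lattices. As $v\to0$, $\varepsilon_0(p)$ tends uniformly to the minimum over $m$ of $(p+m)^2/2$, with $\Omega$ added when $N\nmid m$. The limit equals $p^2/2$, and the convergence is locally $C^2$, up to the first level crossing. That crossing lies beyond the value in Eq.~(\ref{shallow}) below.

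Two levels with $m_1+m_2=-r$ contribute to the minimum defining $D_0$ the value
\[
\Big(q+\frac{m_1-m_2}2\Big)^2+\frac{r^2}4-kr+\ell\,\Omega,
\]
where $\ell$ counts the $m_i$ not divisible by $N$. For $r\le0$ and $q\notin N\mathbb Z$ this is positive. For $r\ge1$ it first becomes negative beyond $k=r/4+\ell\Omega/r$. The least possible $\ell$ is $0$ if $N\mid r$ and $1$ otherwise. Parts (a) and (b) thus give, for $\gamma\le1$ and with $g\to0$ taken before $v\to0$,
\begin{equation}
k_c^D\to\min\Big\{\frac N4,\ \min_{1\le r<N}\Big(\frac r4+\frac\Omega r\Big)\Big\}.
\label{shallow}
\end{equation}
The maximum $N/4$ is reached for $\Omega\ge\lfloor N^2/4\rfloor/4$.

For two components the threshold is $\min(1/4+\Omega,\,1/2)$. At small $\Omega$, the first resonant collision transfers one lattice momentum and lifts one atom across the Rabi gap. For $\Omega>1/4$, a collision that transfers two lattice momenta within the lower dressed state comes first. This is the pattern of rise and saturation seen in Ref.~\cite{He}.

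\section{Matter grating with $v_1\ne0$, $v_2=0$}
\label{grating}

Immiscible Bloch states in an uncoupled matter grating are unstable~\cite{Barontini}. Their stabilization by the Rabi coupling was found numerically in Ref.~\cite{He}. Here $N=2$, $v_0=v=|v_1|/2$ and $G=1$. For any given depth and interactions, Theorem~\ref{strong} shows that a large enough $\Omega$ gives $k_c^D\ge1/4$.

For $\gamma\le1$, Theorem~\ref{weak} bounds the weak-interaction separation by $1/4$ at every $\Omega$, and this value is attained at large $\Omega$. The same upper bound holds for any $N$ and any $v_0>0$, however small. Within the model~(\ref{GP}), the fractional translation symmetry is therefore necessary for a limiting separation above $1/4$.

\section{Conclusion}
\label{conclusion}

We have derived the dynamical stability of lattice superflows from an inequality for a self-consistent linear band. It proves stability for $|k|\le1/4$ in every scalar lattice with repulsive interactions, and it gives explicit conditions for Rabi stabilization. In the strongly coupled $N$-component Zeeman lattice the stable range extends to $|k|\le N/4$, the inner half of the enlarged zone. At weak interactions almost all of this range is Landau unstable.

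The results concern spectral stability in one-dimensional mean-field theory. The constant $\Omega_0$ comes from a compactness argument, and explicit couplings for the Zeeman lattice are given only in Corollary~\ref{optimal} and Eq.~(\ref{shallow}). For $N\ge3$ the dressed lattice is shallow in the regime of Theorem~\ref{strong}. Optimality of $N/4$ is proved for weak miscible interactions and remains open otherwise.

\appendix*
\section{The linear band for $N=2$, $v\le1/2$, $\Omega\ge1$}

The linear Hamiltonian is a tridiagonal matrix $A(p)$. Its off-diagonal elements are $-\lambda$, with $\lambda=v/2\le1/4$. Its diagonal elements are $A_m=(p+m)^2/2$, plus $\Omega$ for odd $m$. For $0\le k\le1/2$, let $(\psi_m)$ be the positive lowest eigenvector at $p=k$, scaled so that $\psi_0=1$. Put $\mu=\varepsilon_0(k)$, $c=\varepsilon_0'(k)$ and
\[
y_m=(k+m-c+q/2)\psi_m.
\]
Then $[A(k+q)-\mu-cq]\psi=qy$ and $\psi\cdot y=q\|\psi\|^2/2$.

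Let $A'$ and $y'$ be this matrix and $y$ with the site $m=0$ deleted, and let $F=y'^TA'^{-1}y'$. Suppose that $A'>0$ and $F<1/2$. Write a general vector as $\alpha\psi+\eta$ with $\eta_0=0$, and minimize the quadratic form over $\eta$. The result is $|\alpha|^2q^2(\|\psi\|^2/2-F)$, so $\varepsilon_0(k+q)>\mu+cq$ for $q\ne0$. At $q=0$, second-order perturbation theory gives $\varepsilon_0''(k)=1-2F/\|\psi\|^2>0$.

The outward ratios $r_{\pm m}=\psi_{\pm m}/\psi_{\pm(m-1)}$ are given by the continued fractions
\[
r_{\pm m}=\frac{\lambda}{A_{\pm m}-\mu-\lambda r_{\pm(m+1)}}.
\]
We have $\Sigma=k^2/2-\mu=\lambda(\psi_1+\psi_{-1})>0$, so $A_m-\mu\ge1$ for $m\ne0$. All ratios are therefore at most $r_*=2-\sqrt3$. For $m>0$, $A_{-m}\le A_m$ implies $\psi_m\le\psi_{-m}$, and hence $c\le k$.

\emph{Convexity on $[0,1/2]$.} At $q=0$ we have $A'\ge1/2$ and
\[
\|y\|^2\le\sum_mm^2\psi_m^2\le2\sum_{m\ge1}m^2r_*^{2m}<0.2.
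\]
So $F<0.4$ and $\varepsilon_0''>0$.

\emph{The tangent at $k=1/2$.} Let $0<q\le1/2$, $\xi=1/2-q$ and $\Omega'=\Omega+\Sigma$. At $p=k$, the values of $A_m-\mu$ for $m=-3,-2,-1,1,2$ are $3+\Omega'$, $1+\Sigma$, $\Omega'$, $1+\Omega'$ and $3+\Sigma$. In particular,
\begin{equation}
\Sigma\ge\frac{\lambda^2}{\Omega'}+\frac{\lambda^2}{1+\Omega'}.
\label{shift}
\end{equation}
Either $\Omega'\ge17/16$, or $1.4\lambda^2\le\Sigma<1/16$. In both cases
\[
\Omega'-\lambda^2\ge1,\qquad\tau=\frac{\lambda}{\Omega'-3/8}\le\frac4{11}.
\]
Since $r_{-3}\le r_{-1}$, we have $\lambda r_{-3}\le\Sigma$. This gives $r_{-2}\le\lambda$ and then $r_{-1}\le\lambda$. Also $r_1<0.13$, and all other ratios are below $0.09$. It follows that $0\le k-c<0.08$ and
\begin{gather*}
|y_{-1}|\le\frac{3+2\xi}{16},\qquad|y_{-2}|\le\frac{7+2\xi}{64},\\
\sum_{m\le-3}y_m^2<(0.02)^2,\qquad\sum_{m\ge1}y_m^2<0.031.
\end{gather*}

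Next use $\mu+cq\le3/8-\xi/2-\Sigma$. The diagonal elements of $A'$ at $m=-1,-2,-3$ are at least $\Omega'-3/8$, $1/8+3\xi/2+\Sigma$ and $\Omega'+13/8$. Those at $m\le-4$ exceed $4$, and those at $m\ge1$ exceed $2$. The block $m\ge1$ is thus at least $3/2$. The block $m\le-3$ is at least $2$, and the corner element of its inverse is at most $1/(1+\Omega')$.

Eliminate the sites $m=-1$ and $m\le-3$. By Eq.~(\ref{shift}), the Schur complement at $m=-2$ is at least
\[
\frac18+\frac{3\xi}2-\frac38\,\frac{\tau\lambda}{\Omega'}\ge\frac1{11}+\frac{3\xi}2,
\]
so $A'>0$. The reduced component of $y$ at that site has modulus at most $|y_{-2}|+\tau|y_{-1}|+0.0025\le0.181+0.08\xi$. Adding all contributions,
\[
F\le\frac{(0.181+0.08\xi)^2}{1/11+3\xi/2}+\frac{1/16}{5/8}+\frac{(0.02)^2}2+\frac{0.031}{3/2}<0.49.
\]
Hence $\varepsilon_0$ lies strictly above its tangent at $1/2$ on $(1/2,1]$.

\emph{Positivity of $D_0$.} For $0\le k<1/2$, these two results place $\varepsilon_0$ strictly above its tangent at $k$ on $[0,1]\setminus\{k\}$. Let $p_\pm$ be the distance from $k\pm q$ to $2\mathbb Z$. The triangle inequality gives $p_++p_-\ge2k$, so
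\[
D_0(k,q)\ge\varepsilon_0'(k)(p_++p_--2k)\ge0.
\]
For $D_0$ to vanish we need $p_+=p_-=k$, which forces $q\in2\mathbb Z$. This is the hypothesis of Theorem~\ref{weak}(a).

\end{document}
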